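\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Electrodes on a line]
{Electrodes on a line for the two-and-a-half-dimensional
inverse conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a standard resistivity survey the conductivity of a three-dimensional
half-space is assumed to be independent of one horizontal variable, and
point electrodes are placed on a single surface line perpendicular to that
direction. We prove global uniqueness for this formally determined problem.
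The conductivity is bounded and measurable, and agrees with an unknown
layered medium outside a bounded cross-section. In an arbitrarily thin
layer under the surface it is assumed to be either layered or locally
Lipschitz. No smallness or sign condition is imposed, and one infinite row
of equally spaced electrodes suffices. With no assumption near the surface,
we show that the measurements on the line determine the three-dimensional
Neumann function outside the inhomogeneity.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\Omega=\{X=(x,z)\in\R^2\mid z>0\}$, and let $\sigma$ be a real
measurable function on $\Omega$ which is bounded above and below by
positive constants. We call $\sigma$ {\it admissible} if there are $r>0$
and a function $\sigma^0(z)$, equal to a constant $\sigma_\infty$ for
$z>r$, such that
\begin{equation}\label{adm}
\sigma(x,z)=\sigma^0(z)\quad\mbox{a.e. outside }Q=(-r,r)\times(0,r).
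\end{equation}
The function $\sigma^0$ is the {\it background} of $\sigma$.

We regard $\sigma$ as a conductivity in the half-space $\Omega\times\R$
which does not depend on the third variable $y$. The Neumann function
$N_\sigma(X,y;X',y')$ is the solution, decaying at infinity, of
$$
-\dv(\sigma\nabla N_\sigma)=\delta_{(X',y')}\quad\mbox{in }\Omega\times\R,
\qquad \sigma\partial_zN_\sigma\vert_{z=0}=0 .
$$
Off the diagonal it is continuous up to the surface $z=0$. We set
\begin{equation}\label{data}
R_\sigma(x,x')=N_\sigma\big((x,0),0;(x',0),0\big),\qquad x\ne x'.
\end{equation}
This is the voltage at the point $x$ of the line $y=z=0$ when a unit
current is injected at the point $x'$ of the same line.

Our aim is to recover $\sigma$ from $R_\sigma$. In geophysics this is
called the two-and-a-half-dimensional, or 2.5D, resistivity problem,
because the medium is two-dimensional while the current flows in three
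dimensions. It is the model used to compute resistivity sections from
multi-electrode profiles \cite{DM}, \cite{LB}. Both the data and the
unknown are functions of two variables.

Let $\sigma_1,\sigma_2$ be admissible, with backgrounds
$\sigma_1^0,\sigma_2^0$. We allow two kinds of sets $\mathcal E\subset\R$
of electrode positions.
\begin{itemize}
\item[(E1)] $\mathcal E=\{x_n\}_{n\ge1}$, where $0<x_1<x_2<\dots$,
$x_n\to\infty$ and $\sum 1/x_n=\infty$.
\item[(E2)] $\mathcal E=(x_-,x_+)$ is a non-empty interval, and
$\sigma_j=\sigma_j^0$ near every point of the half-line
$(x_-,\infty)\times\{0\}$, $j=1,2$.
\end{itemize}
Equally spaced electrodes satisfy (E1). Equality of the data means that
\begin{equation}\label{same}
R_{\sigma_1}(x,x')=R_{\sigma_2}(x,x')\quad\mbox{for all }
x,x'\in\mathcal E,\ x\ne x'.
\end{equation}
Our main result is

\begin{theorem}\label{main}
Let $\sigma_1,\sigma_2$ be admissible and let $\mathcal E$ satisfy
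{\rm (E1)} or {\rm (E2)}. Suppose that, in some layer $\{0<z<\epsilon\}$,
the functions $\sigma_1,\sigma_2$ are either both independent of $x$ or
both locally Lipschitz. Then \eqref{same} implies $\sigma_1=\sigma_2$ a.e.
in $\Omega$.
\end{theorem}

In particular, a bounded measurable body of arbitrary shape and contrast,
buried in an unknown layered earth, is determined by electrodes on any
segment of the line. The second alternative allows the inhomogeneity to
reach the surface.

Theorem \ref{main} is deduced from the next statement, which requires no
regularity at all. Let $U$ be the unbounded connected component of
$\Omega\setminus\supp(\sigma_1-\sigma_2)$.

\begin{theorem}\label{ext}
Let $\sigma_1,\sigma_2$ be admissible and let $\mathcal E$ satisfy
{\rm (E1)} or {\rm (E2)}. If \eqref{same} holds, then
$\sigma_1^0=\sigma_2^0$ a.e., and $N_{\sigma_1}=N_{\sigma_2}$ at all pairs
of distinct points of $U\times\R$.
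\end{theorem}

\noindent{\bf Remark.} Theorem \ref{ext} is not a consequence of unique
continuation from the line. For instance, $y^2-z^2$ is harmonic, is even in
$y$, has zero normal derivative on the surface, and vanishes on the line.
\medskip

In practice one drives a current between two electrodes and measures the
voltage between two others. These measurements are also sufficient.

\begin{corollary}\label{four}
Theorems \ref{main} and \ref{ext} remain true if \eqref{same} is replaced
by the assumption that
\begin{equation}\label{quad}
R_{\sigma_j}(x,x')-R_{\sigma_j}(x,\tilde x')
-R_{\sigma_j}(\tilde x,x')+R_{\sigma_j}(\tilde x,\tilde x')
\end{equation}
is independent of $j$ for all $x'<x<\tilde x'<\tilde x$ in $\mathcal E$.
\end{corollary}

\begin{proof}
By \eqref{gauss} and \eqref{cos} below,
$0\le R_{\sigma_j}(x,x')\le C/|x-x'|$. Letting first $\tilde x$ and then
$\tilde x'$ tend to $+\infty$ in \eqref{quad}, we obtain \eqref{same}. In
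case (E1) the limits are taken along $\mathcal E$. In case (E2) the
identity is first continued analytically in the variable concerned, by
Proposition \ref{uc}.
\end{proof}

When $\sigma$ depends only on $z$, uniqueness goes back to Langer \cite{La}
and Tikhonov \cite{Ti}. If the point electrodes are replaced by infinite
wires parallel to the $y$-axis, one obtains Calder\'on's problem \cite{C}
in the plane. It was solved by Nachman \cite{N}, and for bounded measurable
conductivities by Astala and P\"aiv\"arinta \cite{AP}. Point measurements
for the planar equation were studied in \cite{HPS}. The planar problem
corresponds to the wave number $\kappa=0$ in the variable $y$. The function
$R_\sigma$ is an integral over all wave numbers, so these results do not
apply to it directly.

In three dimensions, uniqueness from data on the whole boundary is due to
Sylvester and Uhlmann \cite{SU}. Results with incomplete data include
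\cite{Dr} for piecewise constant conductivities, \cite{Is} when the
inaccessible boundary is flat or spherical, and the recent preprint
\cite{O1} for smooth metrics and an arbitrary boundary patch. In all of
them the measurements are made on a two-dimensional part of the boundary.
According to \cite{O2}, bounded measurable conductivities depending on
three variables are in general not determined even by full data. For the
data \eqref{data} we know of no earlier uniqueness theorem for general
laterally varying conductivities, even smooth ones.

The proof of Theorem \ref{ext} uses multiple scattering in an essential
way. The data determine an Abel integral, with respect to $\kappa$, of a
planar scattering amplitude. An integral of this kind does not determine
its integrand, but we show that it detects every simple pole of the
integrand, together with the residue. The amplitude continues to the
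Riemann surface of $\log\kappa$. On distant sheets of this surface it has
simple poles which approach $\kappa=0$, and their residues determine the
amplitude. The algebraic relation between the sheets is classical in
even-dimensional scattering; see \cite{CH} and the references there. To
deduce Theorem \ref{main} we cross the top layer by Belishev's boundary
control method \cite{Be}, in a variant which computes volumes of domains of
influence as in \cite{Ok}, and then apply \cite{AP}.

The hypothesis on the top layer enters only in this last step. Without it,
Theorem \ref{ext} leads to a planar problem with partial data for bounded
conductivities. Such problems are the subject of the recent preprint
\cite{Pl}, which is not used here. We do not address stability.

In Section 2 we express the data through the scattering amplitude and
identify the background. Section 3 contains the asymptotics for small
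$\kappa$ and the continuation in $\log\kappa$. Section 4 treats the Abel
integral. Theorems \ref{ext} and \ref{main} are proved in Sections 5 and 6.
Two technical propositions are placed in the Appendix.

\section{Representation of the data}

\noindent{\bf Notations.} The letter $C$ denotes positive constants, and
$B(p,s)$ is the open disc with center $p$ and radius $s$. We take one
rectangle $Q$ for which \eqref{adm} holds for both conductivities. Objects
attached to $\sigma_j$ carry the index $j$, and those attached to the
background carry the superscript $0$. On the complex space $V=H^1(Q)$ we
use the bilinear form and the scalar product
$$
\langle u,v\rangle=\int_Q(\nabla u\cdot\nabla v+uv)\,dX,\qquad
(u,v)=\langle u,\overline v\rangle .
$$
Solutions are understood in the weak sense and satisfy the Neumann
condition on $z=0$. By even reflection and the De Giorgi--Nash--Moser
theorem they are continuous up to $z=0$, and locally bounded in terms of
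their $L^2$ norms.

Let $L=-\sigma^{-1}\dv\sigma\nabla$ be the self-adjoint operator in
$L^2(\Omega,\sigma dX)$ with form domain $H^1(\Omega)$. Its heat kernel
with respect to $\sigma dX$ is symmetric and continuous, and (see
\cite{SC})
\begin{equation}\label{gauss}
0\le p_t(X,X')\le Ct^{-1}e^{-|X-X'|^2/(Ct)} .
\end{equation}
For $\kappa>0$ the Green's function of $-\dv\sigma\nabla+\kappa^2\sigma$ in
$\Omega$ is $G_\kappa=\int_0^\infty e^{-\kappa^2t}p_t\,dt$. It is analytic
in $\kappa>0$. The heat kernel of $\Omega\times\R$ is
$(4\pi t)^{-1/2}e^{-(y-y')^2/(4t)}p_t$. Integrating it in $t$ we get
\begin{equation}\label{cos}
N_\sigma(X,y;X',y')=\frac1\pi\int_0^\infty
G_\kappa(X,X')\cos\kappa(y-y')\,d\kappa,\qquad X\ne X'.
\end{equation}

\begin{proposition}\label{uc}
{\bf A)} Suppose that $\sigma$ is independent of $x$ near a point of
$\overline\Omega\times\R$. Near that point every solution of
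$\dv(\sigma\nabla u)=0$ is a real-analytic function of $x$.

{\bf B)} A solution of $\dv(\sigma\nabla u)=\kappa^2\sigma u$ in a
connected open subset of $\Omega$ which vanishes on a disc vanishes
identically.
\end{proposition}

\begin{proof}
Part B) is contained in the main theorem of \cite{Al}. For A), difference
quotients show that all the functions $\partial_x^nu$ are solutions.
Caccioppoli's inequality, applied on $n$ nested balls, bounds the $L^2$
norm of $\partial_x^nu$ on a fixed ball by $(Cn)^n$ for $n\ge1$. Local
boundedness gives a pointwise bound of the same form on a smaller ball.
\end{proof}

Next we recall the spectral representation of the background. Let
$\varphi(z,\lambda)$ solve
$$
(\sigma^0\varphi')'+\lambda^2\sigma^0\varphi=0,\qquad
\varphi(0,\lambda)=1,\quad(\sigma^0\varphi')(0,\lambda)=0 .
$$
It is an entire function of $\lambda^2$. Gronwall's inequality on $[0,r]$
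and the explicit form of $\varphi$ for $z>r$ give
$|\varphi|+|\varphi'|\le Ce^{C\lambda}$ for $z,\lambda\ge0$. We put
$$
w(\lambda)=\frac{2}{\pi\sigma_\infty}
\Big(\varphi(r,\lambda)^2+\lambda^{-2}\varphi'(r+0,\lambda)^2\Big)^{-1}.
$$
By Weyl--Titchmarsh theory (e.g., \cite[Chapter 9]{Te}) the map
$f\mapsto\int_0^\infty f\varphi\,\sigma^0dz$ is unitary from
$L^2((0,\infty),\sigma^0dz)$ onto $L^2((0,\infty),w\,d\lambda)$, it
diagonalizes the Neumann operator
$-(\sigma^0)^{-1}\partial_z\sigma^0\partial_z$, and
$\int_0^\infty(1+\lambda^2)^{-1}w\,d\lambda<\infty$. The function $w$ is
even, positive and continuous on $\R$. Since
$\varphi'(r+0,\lambda)=O(\lambda^2)$, we can fix $\delta>0$ such that $w$
is holomorphic and has no zeros in $\{|\lambda|<2\delta\}$. Separation of
variables gives, for $x\ne x'$,
\begin{equation}\label{G0}
G^0_\kappa(X,X')=\int_0^\infty\frac{e^{-a|x-x'|}}{2a}\,
\varphi(z,\lambda)\varphi(z',\lambda)w(\lambda)\,d\lambda,
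\qquad a=\sqrt{\kappa^2+\lambda^2}.
\end{equation}
By \eqref{cos}, $R_{\sigma^0}(x,x')=R^0(|x-x'|)$, where
\begin{equation}\label{R0}
R^0(d)=\frac1{2\pi}\int_0^\infty e^{-ad}
\int_0^a\frac{w(\lambda)\,d\lambda}{\sqrt{a^2-\lambda^2}}\,da,\qquad d>0 .
\end{equation}

We describe the inhomogeneity by bounded operators on $V$. For
$\kappa\in\C$ define $W(\kappa)$ by
$$
\langle W(\kappa)u,v\rangle
=\int_Q(\sigma-\sigma^0)(\nabla u\cdot\nabla v+\kappa^2uv)\,dX .
$$
For $\kappa>0$ and $f\in V$ let $\mathcal G(\kappa)f=u\vert_Q$, where
$u\in H^1(\Omega)$ solves
\begin{equation}\label{weak}
\int_\Omega\sigma(\nabla u\cdot\nabla v+\kappa^2uv)\,dX
=\langle f,v\vert_Q\rangle\quad\mbox{for all }v\in H^1(\Omega).
\end{equation}
The operator $\mathcal G^0(\kappa)$ is defined in the same way with
$\sigma^0$. For $\kappa>0$ the operators $W,\mathcal G,\mathcal G^0$ are
self-adjoint. The solution of \eqref{weak} solves the background problem
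with source $f-W(u\vert_Q)$. This and the same remark with $\sigma$ and
$\sigma^0$ exchanged give
$\mathcal G^0-\mathcal G=\mathcal G^0W\mathcal G=\mathcal GW\mathcal G^0$.
Hence $I+\mathcal G^0W$ is invertible, with inverse $I-\mathcal GW$. We set
\begin{equation}\label{T}
T(\kappa)=W(\kappa)\big(I+\mathcal G^0(\kappa)W(\kappa)\big)^{-1},
\qquad\kappa>0 .
\end{equation}
Taking $f=Wg$ and $v=\overline u$ in \eqref{weak}, we find
$$
\|\nabla u\|_{L^2(\Omega)}+\kappa\|u\|_{L^2(\Omega)}
\le C\big(\|\nabla g\|_{L^2(Q)}+\kappa\|g\|_{L^2(Q)}\big).
$$
Since $Tg=W(g-u\vert_Q)$, it follows that
\begin{equation}\label{bounds}
\|T(\kappa)\|\le C(1+\kappa^2),\qquad
\|(I+\mathcal G^0(\kappa)W(\kappa))^{-1}\|\le C(\kappa+\kappa^{-1}).
\end{equation}

The function
$$
e_{a,\kappa}(x,z)=e^{ax}\varphi\big(z,\sqrt{a^2-\kappa^2}\big),
\qquad (x,z)\in Q,
$$
is an entire $V$-valued function of $(a,\kappa)\in\C^2$. We define the
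scattering amplitude
$$
A(\kappa,a,b)=\langle T(\kappa)e_{a,\kappa},e_{b,\kappa}\rangle,
\qquad\kappa>0,\quad a,b\in\C,
$$
and, for positive $a\ne b$, its Abel integral
\begin{equation}\label{F}
F(a,b)=\int_0^{\min(a,b)}A(\kappa,a,b)\,
\frac{w(\sqrt{a^2-\kappa^2})}{\sqrt{a^2-\kappa^2}}\,
\frac{w(\sqrt{b^2-\kappa^2})}{\sqrt{b^2-\kappa^2}}\,d\kappa .
\end{equation}
The substitution $\kappa=au$ and \eqref{bounds} show that $F$ is continuous
for $0<a<b$.

\begin{proposition}\label{rep}
There is $x_0>r$ such that for $x,x'\ge x_0$, $X\ne X'$ and $\kappa>0$,
\begin{multline}\label{Grep}
G_\kappa(X,X')-G^0_\kappa(X,X')\\
=-\int_0^\infty\!\!\int_0^\infty\frac{e^{-ax-bx'}}{4ab}\,A(\kappa,a,b)
\varphi(z,\lambda)\varphi(z',\lambda')w(\lambda)w(\lambda')
\,d\lambda\,d\lambda',
\end{multline}
where $a=\sqrt{\kappa^2+\lambda^2}$, $b=\sqrt{\kappa^2+\lambda'^2}$.
Moreover $e^{-x_0(a+b)}F(a,b)$ is integrable on $(0,\infty)^2$, and for
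distinct $x,x'\ge x_0$,
\begin{equation}\label{Rrep}
R_\sigma(x,x')=R^0(|x-x'|)-\frac1{4\pi}\int_0^\infty\!\!\int_0^\infty
e^{-ax-bx'}F(a,b)\,da\,db .
\end{equation}
\end{proposition}

\begin{proof}
For $X\notin\overline Q$ let $g_X=G^0_\kappa(\cdot,X)\vert_Q\in V$. The
difference $G_\kappa(\cdot,X)-G^0_\kappa(\cdot,X)$ solves \eqref{weak} with
$f=-Wg_X$. Therefore it solves the background problem with source
$-W(I-\mathcal GW)g_X=-Tg_X$, and
$$
G_\kappa(X,X')-G^0_\kappa(X,X')=-\langle T(\kappa)g_X,g_{X'}\rangle,
\qquad X,X'\notin\overline Q .
$$
(One applies the argument to smooth sources near $X$ and $X'$ and passes to
the limit by continuity.) We have $\|e_{a,\kappa}\|_V\le Ce^{Ca}$ for
$0\le\kappa\le a$. Thus for large $x$ formula \eqref{G0} gives
$$
g_X=\int_0^\infty\frac{e^{-ax}}{2a}\,\varphi(z,\lambda)\,e_{a,\kappa}\,
w(\lambda)\,d\lambda,
$$
with convergence in $V$. This proves \eqref{Grep}.

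If $x_0$ is large, then by \eqref{bounds} the integrand in \eqref{Grep} is
bounded by $C(ab)^{-1}e^{-a-b}w(\lambda)w(\lambda')$. Since
$a\ge(\kappa+\lambda)/2$,
$$
\int_0^\infty a^{-1}e^{-a}w(\lambda)\,d\lambda
\le Ce^{-\kappa/2}(1+|\log\kappa|).
$$
So the integrand is absolutely integrable in $(\kappa,\lambda,\lambda')$.
We put $z=z'=0$, insert \eqref{Grep} in \eqref{cos}, and change variables
using $d\lambda/a=da/\lambda$ and $d\lambda'/b=db/\lambda'$. Fubini's
theorem gives the remaining assertions.
\end{proof}

We shall use the following case of M.~G.~Krein's theorem on strings
\cite{KK}. Let $m$ be a measurable function on $(0,\infty)$, bounded above
and below by positive constants. For $s>0$ let $u_s\in H^1(0,\infty)$ solve
$u_s''=smu_s$, $u_s'(0)=-1$. Then the function $s\mapsto u_s(0)$ determines
$m$ almost everywhere.

\begin{proposition}\label{back}
Under the assumptions of Theorem \ref{ext} we have
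$\sigma^0_1=\sigma^0_2$ a.e., and $F_1(a,b)=F_2(a,b)$ for $0<a<b$.
\end{proposition}

\begin{proof}
We claim that there is an increasing sequence $x'_n>x_0$, with
$x_n'\to\infty$ and $\sum1/x'_n=\infty$, such that
\begin{equation}\label{half}
R_{\sigma_1}(x,x'_n)=R_{\sigma_2}(x,x'_n)\quad\mbox{for all }x>x'_n+1 .
\end{equation}
In case (E1) take the points of $\mathcal E$ beyond $x_0$. By \eqref{R0}
and \eqref{Rrep}, both sides of \eqref{half} extend to bounded holomorphic
functions in $\{\re x>x'_n+1\}$. They agree on a subset of $\mathcal E$
which violates the Blaschke condition, so they coincide. In case (E2),
Proposition \ref{uc} A), applied first in $x$ and then in $x'$, extends
\eqref{same} to all $x_-<x'<x$. The claim follows.

Put $x=x'_n+d$ in \eqref{half} and let $n\to\infty$. By \eqref{Rrep},
$R^0_1(d)=R^0_2(d)$ for $d>1$. The Laplace and Abel transforms in
\eqref{R0} are injective, so $w_1=w_2$. In the variable
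$\zeta=\int_0^zdz/\sigma^0$ the equation $(\sigma^0u')'=s\sigma^0u$ becomes
the string equation with $m=(\sigma^0)^2$, and
$u_s(0)=\int_0^\infty(\lambda^2+s)^{-1}w\,d\lambda$. Hence $m_1=m_2$. Since
$z=\int_0^\zeta m^{1/2}d\zeta$, we obtain $\sigma_1^0=\sigma_2^0$.

The Laplace transform of $F_1-F_2$ is bounded and holomorphic for
$\re x,\re x'>x_0$. By \eqref{Rrep} and \eqref{half} it vanishes whenever
$x'=x'_n$. By the Blaschke condition again it vanishes identically. Thus
$F_1=F_2$ a.e., and by continuity everywhere in $\{0<a<b\}$.
\end{proof}

\section{Asymptotics at small wave numbers}

In this section $\sigma$ is a fixed admissible conductivity. For
$|k|<2\delta$ we introduce the operator $P(k):L^2(0,\pi)\to V$,
$$
P(k)g=\frac1{\sqrt{2\pi}}\int_0^\pi e^{ikx\cos\theta}
\varphi(z,k\sin\theta)\,w(k\sin\theta)^{1/2}g(\theta)\,d\theta,
$$
and we put $P^\sharp(k)=P(\overline k)^*$, $J(k)=P(k)P^\sharp(k)$. These
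operators are holomorphic in $k$, and $J(k)^*=J(\overline k)$. The
substitution $\theta\mapsto\pi-\theta$ shows that $J$ is even. Each Taylor
coefficient of the kernel of $P(k)$ at $k=0$ is a trigonometric polynomial
in $\theta$, so the Taylor coefficients of $P$ have finite rank. The range
of $P(0)$ consists of constants, and therefore
\begin{equation}\label{const}
W(0)P(0)=0,\qquad P^\sharp(0)W(0)=0 .
\end{equation}
If $S$ is a bounded operator on $V$ and $k=i\kappa$, then
$P^\sharp(k)SP(k)$ is the integral operator on $L^2(0,\pi)$ with kernel
\begin{equation}\label{kernel}
\frac1{2\pi}\,w(k\sin\theta)^{1/2}w(k\sin\theta')^{1/2}
\big\langle Se_{-\kappa\cos\theta',\kappa},\,
e_{\kappa\cos\theta,\kappa}\big\rangle .
\end{equation}

\begin{proposition}\label{free}
There is an even holomorphic family $E(\kappa)$, $|\kappa|<\delta$, of
bounded operators on $V$, self-adjoint for real $\kappa$, such that
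\begin{equation}\label{log}
\mathcal G^0(\kappa)=E(\kappa)-(\log\kappa)J(i\kappa),
\qquad0<\kappa<\delta .
\end{equation}
\end{proposition}

\begin{proof}
The operator $L^0$ is diagonalized by the functions
$\psi=(2\pi)^{-1/2}e^{i\xi x}\varphi(z,\lambda)$, with the measure
$w(\lambda)\,d\xi\,d\lambda$ on $\R\times(0,\infty)$. Consider those
$f\in V$ for which $\langle f,v\rangle=\int_Q\sigma^0hv\,dX$ with some
$h\in L^2(Q)$. They are dense in $V$. For them $\mathcal G^0f$ is the
restriction of $(L^0+\kappa^2)^{-1}h$ to $Q$, and the spectral transform of
$h$ is $(f,\psi\vert_Q)$. Writing
$(\xi,\lambda)=k(\cos\theta,\sin\theta)$, we obtain
$$
\mathcal G^0(\kappa)=E'(\kappa)+\int_0^\delta\frac{J(k)}{k^2+\kappa^2}
\,k\,dk,
$$
where $E'(\kappa)$ is induced by
$(L^0+\kappa^2)^{-1}\mathbf 1_{[\delta^2,\infty)}(L^0)$. By the spectral
theorem the latter operator, acting from $H^1(\Omega)^*$ to $H^1(\Omega)$,
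is even and holomorphic for $|\kappa|<\delta$. Thus \eqref{log} holds with
$$
E(\kappa)=E'(\kappa)+\int_0^\delta\frac{J(k)-J(i\kappa)}{k^2+\kappa^2}
\,k\,dk+\frac12\log(\delta^2+\kappa^2)\,J(i\kappa).
$$
The integral is holomorphic in $\kappa$ because $J$ is a holomorphic
function of $k^2$. For $\kappa>0$ both $\mathcal G^0(\kappa)$ and
$J(i\kappa)$ are self-adjoint, and hence so is $E(\kappa)$.
\end{proof}

\begin{proposition}\label{Kmat}
The operators
$$
K(\kappa)=W(\kappa)\big(I+E(\kappa)W(\kappa)\big)^{-1},\qquad
M(k)=P^\sharp(k)K(ik)P(k)
$$
are well defined and holomorphic near zero, and $K$ is even. For real $k$
the operator $M(k)$ is self-adjoint. Its Taylor coefficients have finite
rank, and $K(0)P(0)=0$, $M(0)=0$. For small $\kappa>0$, with $k=i\kappa$
and $\ell=\log\kappa$,
\begin{gather}
T(\kappa)=K(\kappa)+\ell K(\kappa)P(k)\big(I-\ell M(k)\big)^{-1}
P^\sharp(k)K(\kappa),\label{TK}\\
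P^\sharp(k)T(\kappa)P(k)=M(k)\big(I-\ell M(k)\big)^{-1}.\label{TM}
\end{gather}
\end{proposition}

\begin{proof}
The families $E,J,W$ are even, and $J(0)W(0)=0$ by \eqref{const}. So
\eqref{log} gives
$$
I+E(0)W(0)=I+\mathcal G^0(\kappa)W(\kappa)+O(\kappa^2|\log\kappa|)
\quad\mbox{as }\kappa\to+0 .
$$
By \eqref{bounds} the inverse of $I+\mathcal G^0W$ is $O(1/\kappa)$. A
Neumann series shows that $I+E(0)W(0)$ is invertible. Hence $K$ is even and
holomorphic near zero. It is self-adjoint for real $\kappa$, since
$W(I+EW)^{-1}=(I+WE)^{-1}W$. Being even, it is also self-adjoint for
imaginary $\kappa$, and so $M(k)$ is self-adjoint for real $k$. The same
identity and \eqref{const} give $K(0)P(0)=0$. The Taylor coefficients of
$M$ have finite rank because those of $P$ do.

Finally $I+\mathcal G^0W=(I-\ell PP^\sharp K)(I+EW)$, so that
$T=K(I-\ell PP^\sharp K)^{-1}$. For small $\kappa>0$ we have
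$\|\ell M\|<1$ and
$$
(I-\ell PP^\sharp K)^{-1}=I+\ell P(I-\ell M)^{-1}P^\sharp K .
$$
This proves \eqref{TK}, and \eqref{TM} follows from it.
\end{proof}

Fix an integer $n\ge1$. By Proposition \ref{split} in the Appendix, near
$k=0$ we have
\begin{equation}\label{dec}
M(k)=\sum_{\mu\in\mathcal M}\mu(k)\Pi_\mu(k)+Z(k),\qquad Z(k)=O(k^{n+1}).
\end{equation}
Here $\mathcal M$ is a finite set of scalar holomorphic germs, each
vanishing at zero to an order between $1$ and $n$. The $\Pi_\mu$ are
holomorphic projections, $\Pi_\mu\Pi_\nu=0$ for $\mu\ne\nu$, and
$\Pi_\mu Z=Z\Pi_\mu=0$.

From now on $\ell$ is a complex variable, and $\kappa=e^\ell$, $k=ie^\ell$.
For $\rho\ge1$ let
\begin{equation}\label{D}
\mathcal D=\big\{\ell\in\C\mid\re\ell<-\rho,\ \
|\ell|\,e^{(n+\frac12)\re\ell}<1\big\}.
\end{equation}
The function $|\ell|e^{(n+\frac12)\re\ell}$ is increasing in $\re\ell$ when
$\re\ell<-1$. Therefore $\mathcal D$ is invariant under translations to the
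left. For every $Y>0$ it contains a half-strip
\begin{equation}\label{strip}
\{\ell\mid|\im\ell|\le Y,\ \re\ell\le-\rho_Y\}.
\end{equation}

\begin{proposition}\label{mero}
If $\rho$ is large enough, there is a meromorphic operator function
$\mathbf T(\ell)$ on $\mathcal D$ with the following properties.
\begin{itemize}
\item[(i)] $\mathbf T(\ell)=T(e^\ell)$ for all sufficiently negative real
$\ell$.
\item[(ii)] For every $Y>0$, $\mathbf T$ is holomorphic and bounded in some
half-strip \eqref{strip}.
\item[(iii)] All poles of $\mathbf T$ in $\mathcal D$ are simple.
\item[(iv)] The function
$\displaystyle P^\sharp(k)\mathbf T(\ell)P(k)-\sum_{\mu\in\mathcal M}
\frac{\mu(k)\,\Pi_\mu(k)}{1-\ell\mu(k)}$ is holomorphic in $\mathcal D$.
\end{itemize}
\end{proposition}

\begin{proof}
In $\mathcal D$ we have $\|\ell Z(k)\|\le Ce^{-\rho/2}\le\frac12$ if $\rho$
is large. By \eqref{dec},
$$
(I-\ell M)^{-1}=(I-\ell Z)^{-1}
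+\sum_{\mu\in\mathcal M}\frac{\ell\mu}{1-\ell\mu}\,\Pi_\mu .
$$
By Proposition \ref{zeros} the zeros of each function $1-\ell\mu(ie^\ell)$
in $\mathcal D$ are simple. We define $\mathbf T$ by the right-hand side of
\eqref{TK}. Then (i) and (iii) hold. Both $\ell M(k)$ and
$\ell K(\kappa)P(k)$ are $O(|\ell|e^{\re\ell})$, which gives (ii). Finally
$P^\sharp\mathbf TP=M(I-\ell M)^{-1}$, so the function in (iv) equals
$Z(I-\ell Z)^{-1}$.
\end{proof}

\section{Poles of the integrand in an Abel integral}

The integrand in \eqref{F} depends on the endpoint $a$, so the Abel
inversion formula cannot be used. Instead we rely on the classical
observation that a pole which reaches an endpoint of integration produces a
singularity of the integral.

\begin{proposition}\label{abel}
Let $\mathcal D$ be given by \eqref{D}, let $\mathcal S$ be a discrete
relatively closed subset of $\mathcal D$, and let
$\mathcal O=\{a\in\C\mid|a|<e^{-\rho}\}$. Let $h(\ell,a)$ be holomorphic in
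$(\mathcal D\setminus\mathcal S)\times\mathcal O$. Assume that
\begin{itemize}
\item[(a)] for each $\ell_0\in\mathcal S$ the function
$(\ell-\ell_0)h(\ell,a)$ is holomorphic near $\{\ell_0\}\times\mathcal O$;
\item[(b)] for each $Y>0$ there is a half-strip \eqref{strip} which does
not meet $\mathcal S$, and on which $h$ is bounded uniformly in
$a\in\mathcal O$.
\end{itemize}
Suppose that the integral
\begin{equation}\label{Phi}
\Phi(\alpha)=\int_0^1h(\alpha+\log u,e^\alpha)\,\frac{du}{\sqrt{1-u^2}}
\end{equation}
vanishes for all sufficiently negative real $\alpha$. Then the residue of
$h(\cdot,a)$ at every point of $\mathcal S$ is zero for all
$a\in\mathcal O$.
\end{proposition}

\begin{proof}
We remove from $\mathcal S$ the points at which the residue vanishes
identically in $a$; there $h$ extends holomorphically. Suppose that
$\mathcal S$ is still non-empty.

Let $\mathcal D_*$ be the set of $\alpha\in\mathcal D$ for which the ray
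$\alpha-[0,\infty)$ does not meet $\mathcal S$. By (b) and the discreteness
of $\mathcal S$ this set is open. It is connected, because any two of its
points can be moved to the left, inside $\mathcal D_*$, into a common
half-strip as in (b). The integral \eqref{Phi} converges locally uniformly
in $\mathcal D_*$ and is holomorphic there. Hence $\Phi=0$ in
$\mathcal D_*$.

By (b) we can choose $\ell_0\in\mathcal S$ which is the leftmost point of
$\mathcal S$ on its horizontal line. Let $c(a)\not\equiv0$ be the residue
at $\ell_0$. For small $\eta\in(0,\pi)$ the half-strip
$$
\Sigma=\{\ell\mid\re(\ell-\ell_0)<\eta,\ |\im(\ell-\ell_0)|<\eta\}
$$
lies in $\mathcal D$ and meets $\mathcal S$ only at $\ell_0$. The function
$$
h_0(\ell,a)=h(\ell,a)-\frac{2c(a)}{e^{2(\ell-\ell_0)}-1}
$$
is holomorphic in $\Sigma\times\mathcal O$. It stays bounded as
$\re\ell\to-\infty$, locally uniformly in $a$. So the function $\Phi_0$
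obtained from \eqref{Phi} with $h_0$ in place of $h$ is holomorphic in
$\Sigma$.

For $\tau>0$ the point $\ell_0-\tau$ belongs to $\mathcal D_*$. Using
$$
\int_0^1\frac{du}{(1-q^2u^2)\sqrt{1-u^2}}=\frac{\pi}{2\sqrt{1-q^2}},
\qquad0<q<1,
$$
we find
$$
0=\Phi(\ell_0-\tau)=\Phi_0(\ell_0-\tau)
-\frac{\pi\,c(e^{\ell_0-\tau})}{\sqrt{1-e^{-2\tau}}} .
$$
Thus $(1-e^{-2\tau})\Phi_0(\ell_0-\tau)^2=\pi^2c(e^{\ell_0-\tau})^2$. Both
sides are holomorphic near $\tau=0$ and are not identically zero. The order
of vanishing at $\tau=0$ is odd on the left and even on the right. This is
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{ext}}

By Proposition \ref{back} the two conductivities have the same background.
So $\varphi$, $w$, $\delta$, $e_{a,\kappa}$ and $P$ are common to both. Fix
$n\ge1$. We write \eqref{dec} for $M_1$ and $M_2$ with the common set
$\mathcal M=\mathcal M_1\cup\mathcal M_2$, putting $\Pi_{j,\mu}=0$ if
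$\mu\notin\mathcal M_j$. We take $\rho$ so large that Proposition
\ref{mero} applies to both conductivities and $e^{-\rho}<\delta/4$.

First we compare the residues of $\mathbf T_1$ and $\mathbf T_2$. For fixed
$b\in(\delta/2,\delta)$ let
$$
h(\ell,a)=\big\langle(\mathbf T_1(\ell)-\mathbf T_2(\ell))e_{a,\kappa},
e_{b,\kappa}\big\rangle\,
\frac{w(\sqrt{a^2-\kappa^2})\,w(\sqrt{b^2-\kappa^2})}{\sqrt{b^2-\kappa^2}},
\qquad\kappa=e^\ell .
$$
Since $w$ is even, the last factor is holomorphic, bounded and nowhere zero
for $|a|,|\kappa|<\delta/4$. By Proposition \ref{mero} the function $h$
satisfies conditions (a) and (b) of Proposition \ref{abel}, with
$\mathcal S$ the set of all poles of $\mathbf T_1$ and $\mathbf T_2$. The
substitution $\kappa=au$ in \eqref{F} and Proposition \ref{back} give
$$
\Phi(\alpha)=F_1(e^\alpha,b)-F_2(e^\alpha,b)=0
$$
for all sufficiently negative real $\alpha$.

Let $S$ be the residue of $\mathbf T_1-\mathbf T_2$ at a point
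$\ell_0\in\mathcal S$, and let $\kappa_0=e^{\ell_0}$. By Proposition
\ref{abel},
$$
\langle Se_{a,\kappa_0},e_{b,\kappa_0}\rangle=0
$$
for $a\in\mathcal O$ and $b\in(\delta/2,\delta)$. The left-hand side is
entire in $(a,b)$, so it vanishes for all $a,b\in\C$. Formula
\eqref{kernel} then gives $P^\sharp(i\kappa_0)SP(i\kappa_0)=0$. As the
poles are simple, $P^\sharp(\mathbf T_1-\mathbf T_2)P$ is holomorphic in
$\mathcal D$. By Proposition \ref{mero} (iv), so is
\begin{equation}\label{sum}
\sum_{\mu\in\mathcal M}\frac{\mu(k)}{1-\ell\mu(k)}
\big(\Pi_{1,\mu}(k)-\Pi_{2,\mu}(k)\big),\qquad k=ie^\ell .
\end{equation}

Next we show that $M_1=M_2$. Let $\mu\in\mathcal M$. By Proposition
\ref{zeros} there are points $\ell_q\in\mathcal D$ such that
$k_q=ie^{\ell_q}\to0$ and $\ell_q\mu(k_q)=1$. Distinct germs take distinct
values in a punctured neighborhood of zero. Hence, for large $q$, all other
terms of \eqref{sum} are holomorphic at $\ell_q$, and it follows that
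$\Pi_{1,\mu}(k_q)=\Pi_{2,\mu}(k_q)$. The points $k_q\ne0$ accumulate at
zero, where both projections are holomorphic. So
$\Pi_{1,\mu}=\Pi_{2,\mu}$, and \eqref{dec} yields
$$
M_1(k)-M_2(k)=Z_1(k)-Z_2(k)=O(k^{n+1}).
$$
The integer $n$ is arbitrary, and $M_1,M_2$ do not depend on it. Therefore
$M_1=M_2$ near $k=0$.

Now \eqref{TM} and \eqref{kernel} show that, for small $\kappa>0$, we have
$A_1(\kappa,a,b)=A_2(\kappa,a,b)$ when $a,b\in(-\kappa,\kappa)$. By
analyticity this holds for all $a,b$. Then \eqref{Grep} gives
$G_{1,\kappa}(X,X')=G_{2,\kappa}(X,X')$ for $x,x'>x_0$ and small $\kappa$.
By analyticity in $\kappa$ the same is true for all $\kappa>0$. In $U$ the
two Green's functions solve the same equation off the diagonal. Applying
Proposition \ref{uc} B) first in $X$ and then in $X'$, we obtain
\begin{equation}\label{GU}
G_{1,\kappa}(X,X')=G_{2,\kappa}(X,X'),\qquad
X,X'\in U,\quad X\ne X',\quad\kappa>0 .
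\end{equation}
By \eqref{cos} the Neumann functions agree when $X\ne X'$, and by
continuity also when $X=X'$, $y\ne y'$. $\square$

\section{Proof of Theorem \ref{main}}

We need two known theorems. The first is due to Astala and P\"aiv\"arinta
\cite{AP}: in a bounded simply connected planar domain, a measurable
conductivity which is bounded above and below by positive constants is
determined by its Dirichlet-to-Neumann map.

The second is Tataru's unique continuation theorem \cite{Ta}; see also
\cite{LL}. Let $s_0,t_0>0$, and let $\beta(X)$ be a bounded measurable
vector field in $B=B(p,s_0+t_0)$. Suppose that
$u\in H^2_{loc}(B\times(-t_0,t_0))$ solves
$$
\partial_t^2u-\Delta u-\beta\cdot\nabla u=0
$$
and vanishes in $B(p,s_0)\times(-t_0,t_0)$. Then $u$ vanishes where
$|t|<t_0$ and $|t|+|X-p|<s_0+t_0$. No smoothness of $\beta$ is required,
since multiplication by $\beta(X)$ commutes with the regularization in $t$
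in Tataru's Carleman estimate.

\begin{proposition}\label{step}
Assume \eqref{GU}. Let $p\in U$, and let $\sigma_1,\sigma_2$ be Lipschitz
in a disc $B(p,3d)$ whose closure lies in $\Omega$. Then $B(p,d)\subset U$.
\end{proposition}

\begin{proof}
In this proof all functions are real, and $(\cdot,\cdot)_j$ is the scalar
product of $L^2(\Omega,\sigma_jdX)$. Let $f,f'\in C_0^\infty(U)$. By
\eqref{GU}, $((L_j+\kappa^2)^{-1}f,f')_j$ is independent of $j$ for all
$\kappa>0$. A finite measure is determined by its Stieltjes transform.
Hence the quantity
\begin{equation}\label{gram}
\big(\cos(t\sqrt{L_j})f,\ \cos(t'\sqrt{L_j})f'\big)_j
\end{equation}
is independent of $j$ for all $t,t'$.

The function $u=\cos(t\sqrt{L_j})f$ solves
$\sigma_j\partial_t^2u=\dv(\sigma_j\nabla u)$. By the local energy
inequality its support spreads with speed at most one. Testing the equation
with a function equal to one near the support, we see that
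$\int\sigma_ju\,dX$ is affine in $t$. It is also even in $t$, so
\begin{equation}\label{mass}
\int_\Omega\sigma_j\cos(t\sqrt{L_j})f\,dX=\int_\Omega\sigma_jf\,dX .
\end{equation}
This is independent of $j$ as well.

Choose $\eta\in(0,d)$ with $B(p,2\eta)\subset U$. Let $\mathcal B$ be the
family of discs $B=B(p',s)$ with $|p'-p|<\eta$ and $0<s\le2d$. For such a
disc fix $s_0\in(0,\min(s,\eta))$, and let $\mathcal W_j(B)$ be the linear
span of the functions
$$
\cos(t\sqrt{L_j})f,\qquad f\in C_0^\infty(B(p',s_0)),\quad0\le t<s-s_0 .
$$
These functions are supported in $B$. We claim that $\mathcal W_j(B)$ is
dense in $L^2(B,\sigma_jdX)$. Let $v$ be an element of that space which is
orthogonal to $\mathcal W_j(B)$, extended by zero. Then
$u=\cos(t\sqrt{L_j})v$ vanishes for $X\in B(p',s_0)$, $|t|<s-s_0$. The
mollifications of $u$ in $t$ are smooth in $t$ with values in the domain of
$L_j$. Since $\sigma_j$ is Lipschitz in $B$, they belong to
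$H^2_{loc}(B\times\R)$. Tataru's theorem applies to them with
$\beta=\nabla\log\sigma_j$. Passing to the limit we get $v=u(0)=0$ in $B$,
which proves the claim.

Let $\omega=B_1\cup\dots\cup B_m$ with $B_i\in\mathcal B$. By the claim,
$$
\int_\omega\sigma_j\,dX=\sup\Big\{2\int_\Omega\sigma_ju\,dX-(u,u)_j\ \Big|\
u\in\mathcal W_j(B_1)+\dots+\mathcal W_j(B_m)\Big\}.
$$
By \eqref{gram} and \eqref{mass} the right-hand side is independent of $j$.
By inclusion and exclusion, the measures $\sigma_1dX$ and $\sigma_2dX$
agree on all finite intersections of discs from $\mathcal B$. Since
$B(p,d)\in\mathcal B$, they agree on the $\sigma$-algebra which these discs
generate in $B(p,d)$. The functions $|X-p'|^2$ with $|p'-p|<\eta$ are
measurable with respect to it, and the coordinates of $X$ are affine
combinations of three of them. So it is the Borel $\sigma$-algebra.
Therefore $\sigma_1=\sigma_2$ a.e. in $B(p,d)$, and $B(p,d)\subset U$.
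\end{proof}

We turn to the theorem. By Section 5, \eqref{GU} holds. We may assume that
$\epsilon<r$. Let us show that the layer
$\Omega_\epsilon=\{0<z<\epsilon\}$ lies in $U$. If both conductivities are
independent of $x$ in $\Omega_\epsilon$, then they coincide there with the
common background, and the inclusion is clear. Suppose that they are
locally Lipschitz in $\Omega_\epsilon$. The set $U\cap\Omega_\epsilon$ is
open and non-empty. Let $p_*\in\Omega_\epsilon$ belong to its closure.
Choose $d$ with $\overline{B(p_*,4d)}\subset\Omega_\epsilon$, and $p\in U$
with $|p-p_*|<d$. Proposition \ref{step} gives $p_*\in U$. Since
$\Omega_\epsilon$ is connected, $\Omega_\epsilon\subset U$.

Consequently $\supp(\sigma_1-\sigma_2)$ is a compact subset of the
rectangle
$$
Q'=(-r-1,r+1)\times(\epsilon/2,r+1),
$$
and $\Omega\setminus Q'\subset U$. Fix $\kappa>0$ and a real function
$g\in H^{1/2}(\partial Q')$. Let $u_1\in H^1(\Omega)$ have the trace $g$ on
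$\partial Q'$ and solve $\dv(\sigma_1\nabla u_1)=\kappa^2\sigma_1u_1$ in
$Q'$ and in $\Omega\setminus\overline{Q'}$. Define $u_2\in H^1(\Omega)$ by
\begin{equation}\label{last}
\int_\Omega\sigma_2(\nabla u_2\cdot\nabla v+\kappa^2u_2v)\,dX
=\int_\Omega\sigma_1(\nabla u_1\cdot\nabla v+\kappa^2u_1v)\,dX,
\qquad v\in H^1(\Omega).
\end{equation}
The right-hand side is a functional supported on $\partial Q'\subset U$. By
mollification it is a limit in $H^1(\Omega)^*$ of sources from
$C_0^\infty(U)$. So \eqref{GU} implies $u_1=u_2$ in $U$. In particular
$u_2$ solves the equation with $\sigma_2$ in $Q'$ and has the trace $g$.
The integrals over $\Omega\setminus Q'$ in \eqref{last} cancel. Hence the
operators $-\dv\sigma_j\nabla+\kappa^2\sigma_j$, $j=1,2$, have the same
Dirichlet-to-Neumann map on $\partial Q'$. In other words,
$$
\min\Big\{\int_{Q'}\sigma_j(|\nabla u|^2+\kappa^2u^2)\,dX\ \Big|\
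u\in H^1(Q'),\ u\vert_{\partial Q'}=g\Big\}
$$
is independent of $j$. Taking the infimum over $\kappa>0$, we see that the
same holds for $\kappa=0$. By the theorem of Astala and P\"aiv\"arinta,
$\sigma_1=\sigma_2$ a.e. in $Q'$, and therefore in $\Omega$. $\square$

\section{Appendix. Holomorphic families of operators}

The first proposition is the reduction process of analytic perturbation
theory \cite{Ka}, applied to an eigenvalue of infinite multiplicity.

\begin{proposition}\label{split}
Let $M(k)$ be a family of bounded operators on a Hilbert space which is
holomorphic near $k=0$ and self-adjoint for real $k$. Suppose that $M(0)=0$
and that all Taylor coefficients of $M$ at zero have finite rank. Then for
every $n\ge0$ there is a decomposition \eqref{dec} with the properties
stated after that formula.
\end{proposition}

\begin{proof}
We use induction on $n$. We prove in addition that $Z(k)$ is self-adjoint
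for real $k$ and has Taylor coefficients of finite rank. For $n=0$ take
$\mathcal M=\emptyset$ and $Z=M$.

Suppose that the decomposition has been found for some $n$, and write
$Z(k)=k^{n+1}H(k)$. The operator $H(0)$ is self-adjoint and has finite
rank. So it has finitely many non-zero eigenvalues, and they are isolated
and of finite multiplicity. By Rellich's theorem
\cite[Theorem II.6.1 and Section VII.3.1]{Ka}, the part of the spectrum of
$H(k)$ near them is given by finitely many distinct holomorphic germs
$\nu(k)$ with $\nu(0)\ne0$. These germs are real for real $k$. The
associated projections $\Pi'_\nu(k)$ are holomorphic at $k=0$, have finite
rank, are orthogonal for real $k$, annihilate each other, and satisfy
$H\Pi'_\nu=\Pi'_\nu H=\nu\Pi'_\nu$.

We add the germs $k^{n+1}\nu(k)$ to $\mathcal M$, with the projections
$\Pi'_\nu$. They differ from the old germs, whose order is at most $n$. The
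new remainder is
$$
\widetilde Z=k^{n+1}\Big(H-\sum_\nu\nu\,\Pi'_\nu\Big).
$$
The expression in parentheses vanishes at $k=0$, so
$\widetilde Z=O(k^{n+2})$. The old projections annihilate $H$ on both
sides. Therefore they annihilate
$\Pi'_\nu=\nu^{-1}H\Pi'_\nu=\nu^{-1}\Pi'_\nu H$ and $\widetilde Z$. Clearly
$\Pi'_\nu\widetilde Z=\widetilde Z\Pi'_\nu=0$, and $\widetilde Z$ is
self-adjoint for real $k$. Finally, the Taylor coefficients $\pi_m$ of
$\Pi'_\nu$ satisfy $\pi_m=\sum_{i=0}^m\pi_i\pi_{m-i}$, and $\pi_0$ has
finite rank. By induction on $m$ all of them have finite rank. The same is
then true for the Taylor coefficients of $\widetilde Z$.
\end{proof}

\begin{proposition}\label{zeros}
Let $\mu(k)=ck^m(1+O(k))$ be holomorphic near zero, with $c\ne0$ and
$1\le m\le n$. If $\rho$ is large, then all zeros of $1-\ell\mu(ie^\ell)$
in the domain \eqref{D} are simple, and there is a sequence of such zeros
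with $\re\ell\to-\infty$.
\end{proposition}

\begin{proof}
At a zero we have $\mu(k)=1/\ell$, where $k=ie^\ell$. The derivative with
respect to $\ell$ at that point equals
$$
-\mu(k)-\ell k\mu'(k)=-\frac1\ell-\frac{k\mu'(k)}{\mu(k)}=-m+O(1/\rho).
$$
It is non-zero for large $\rho$.

For a positive integer $q$ put
$\ell=2\pi iq-\frac1m\log(2\pi q)+\zeta$. As $q\to\infty$,
$$
1-\ell\mu(ie^\ell)\longrightarrow1-c\,i^{m+1}e^{m\zeta}
$$
locally uniformly in $\zeta\in\C$. The limit is non-constant and has a zero
$\zeta_*$. By Hurwitz's theorem, for large $q$ there are zeros $\ell_q$
corresponding to points $\zeta_q\to\zeta_*$. Then $\re\ell_q\to-\infty$ and
$$
|\ell_q|\,e^{(n+\frac12)\re\ell_q}=O\big(q^{1-(n+\frac12)/m}\big)\to0 .
$$
Hence $\ell_q\in\mathcal D$ for all large $q$.
\end{proof}

\end{document}
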